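\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Scattering for NLS with combined powers]
{A short proof of scattering for the nonlinear Schr\"odinger equation with combined powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Tao, Visan, and Zhang on global well-posedness and
scattering in $H^1(\R^n)$, $n\ge3$, for
$$
iu_t+\Delta u=\lambda_1|u|^{p_1}u+\lambda_2|u|^{p_2}u.
$$
One argument treats all exponents, including the doubly critical pair $p_1=\frac4n$,
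$p_2=\frac4{n-2}$. We do not split the solution into a mass-critical and an energy-critical
part. Instead we compare the whole solution with the two critical equations, one after the other.
As in the original proof, the spacetime bounds for the two pure-power equations are taken as
known. The stability and Morawetz estimates that we need are proved here.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $n\ge3$, and write $p_*:=\frac4n$ and $p^*:=\frac4{n-2}$ for the mass-critical and
energy-critical powers. This paper concerns the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
iu_t+\Delta u=f(u):=\lambda_1|u|^{p_1}u+\lambda_2|u|^{p_2}u,\\
u(0)=u_0\in H^1(\R^n),
\end{cases}
\end{equation}
with $\lambda_1,\lambda_2\in\R$ and $0<p_1<p_2\le p^*$. A \emph{solution} is a function in
$C_tH^1_x$ that satisfies the Duhamel form of \eqref{nls}. Solutions conserve the mass
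$M(u):=\|u\|_2^2$ and the energy
$$
E(u):=\tfrac12\|\nabla u\|_2^2+\sum_{i=1,2}\tfrac{\lambda_i}{p_i+2}\|u\|_{p_i+2}^{p_i+2}.
$$

Our purpose is to reprove the two main results of Tao, Visan, and Zhang
\cite[Theorems 1.1 and 1.3]{TVZ}. The Strichartz norms in the statements are defined in
Section~\ref{sec:prelim}.

\begin{theorem}[Global well-posedness]\label{thm:gwp}
Assume that $p_2<p_*$ or that $\lambda_2>0$. Then for every $u_0\in H^1_x$ the problem
\eqref{nls} has a unique global solution, and
$\|u\|_{S^1(I)}\le C(|I|,\|u_0\|_{H^1_x})$ for every compact interval $I$.
\end{theorem}

\begin{theorem}[Scattering]\label{thm:scat}
Let $p_*\le p_1<p_2\le p^*$, $\lambda_2>0$, and $u_0\in H^1_x$. Assume that either
\begin{enumerate}
\item $\lambda_1\ge0$, or
\item $\lambda_1<0$ and $M(u_0)\le c(\|\nabla u_0\|_2)$, where $c$ is a suitable positive function.
\end{enumerate}
Then $\|u\|_{S^1(\R)}\le C(\|u_0\|_{H^1_x})$, and there are unique $u_\pm\in H^1_x$ with
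$$
\lim_{t\to\pm\infty}\|u(t)-e^{it\Delta}u_\pm\|_{H^1_x}=0.
$$
\end{theorem}

The case $\lambda_1=0$, $p_2<p^*$ is the theorem of Ginibre and Velo \cite{GV}. We do not
revisit the results of \cite{TVZ} on blowup and on weighted spaces.

We use the same two pure-power results as \cite{TVZ}. The first is due to Colliander, Keel,
Staffilani, Takaoka, and Tao \cite{CKSTT} for $n=3$, to Ryckman and Visan \cite{RV} for $n=4$,
and to Visan \cite{V} for $n\ge5$. The second was a hypothesis in \cite{TVZ} and has since been
proved by Dodson \cite{D}. Set
$$
\|u\|_{V(I)}:=\|u\|_{L^{2(n+2)/n}_{t,x}(I\times\R^n)},\qquad
\|u\|_{W(I)}:=\|u\|_{L^{2(n+2)/(n-2)}_{t,x}(I\times\R^n)}.
$$

\begin{theorem}[\cite{CKSTT,RV,V}]\label{thm:ec}
Fix $\mu\ge0$. For each $A$ there is $\Lambda_1=\Lambda_1(A)<\infty$ such that all data in
$\dot H^1_x$ of norm at most $A$ give rise to a global solution $w\in C_t\dot H^1_x$ of
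\begin{equation}\label{ec}
iw_t+\Delta w=\mu|w|^{p^*}w
\end{equation}
with $\|w\|_{W(\R)}+\|w\|_{\dot S^1(\R)}\le\Lambda_1$.
\end{theorem}

\begin{theorem}[\cite{D}]\label{thm:mc}
Fix $\nu\ge0$. For each $A$ there is $\Lambda_0=\Lambda_0(A)<\infty$ such that all data in
$L^2_x$ of norm at most $A$ give rise to a global solution $v\in C_tL^2_x$ of
\begin{equation}\label{mc}
iv_t+\Delta v=\nu|v|^{p_*}v
\end{equation}
with $\|v\|_{V(\R)}\le\Lambda_0$.
\end{theorem}

A positive coefficient reduces to $1$ on multiplying the solution by a constant. When the
coefficient is zero, these statements are Strichartz estimates. We need $\mu>0$ only if
$p_2=p^*$, and $\nu>0$ only if $p_1=p_*$ and $\lambda_1>0$.

The proof of Theorem~\ref{thm:scat} in \cite{TVZ} runs through six parameter regimes. In the
hardest, where $(p_1,p_2)=(p_*,p^*)$, neither power is a small perturbation of the other. There
the low frequencies of $u$ are compared with \eqref{mc} and the high frequencies with \eqref{ec}.
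The two comparisons feed into each other, and they are closed together by an induction with a
three-part bootstrap and three small parameters. Luo \cite{L} treats the doubly critical equation
with other signs by concentration compactness, using a double track profile decomposition, and
remarks that this method also reproves the defocusing case.

Our observation is that the two comparisons can be made independently, and with $u$ itself, if
they are made in the right order.
\begin{enumerate}
\item[(a)] \emph{The $V$-norm controls all Strichartz norms} (Proposition~\ref{prop:control}).
Where the $V$-norm is small, $u$ nearly solves \eqref{ec} at the level of $\dot H^1_x$, so its
$W$-norm cannot reach $\Lambda_1+1$.
\item[(b)] \emph{The Morawetz integral controls the $V$-norm} (Proposition~\ref{prop:cost}).
On an interval where the $V$-norm equals $\Lambda_0+1$, all Strichartz norms are bounded, by (a).
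If the Morawetz integral over this interval were small, $u$ would nearly solve \eqref{mc} at the
level of $L^2_x$, and its $V$-norm could not reach $\Lambda_0+1$.
\end{enumerate}
The total Morawetz integral is finite, so there are boundedly many disjoint intervals as in (b).
This proves case (1) of Theorem~\ref{thm:scat}. Case (2) follows at once from (a).
Theorem~\ref{thm:gwp} is (a) with the length of the interval in place of the $V$-norm.

This arrangement also lightens the tools. In each comparison both functions are already known
to be bounded, so a linear Gronwall inequality suffices. In particular, a short estimate valid in
all dimensions (Lemma~\ref{lem:ec}) replaces the energy-critical stability theorem of Tao and
Visan \cite{TV}. Likewise, a qualitative consequence of the Morawetz inequality is enough, so we
can use a smooth weight and avoid negative derivatives.

Several ideas below come from earlier work. The perturbation of \eqref{ec} by a subcritical power
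is due to Zhang \cite{Z} and to \cite{TVZ}. Step (a) adapts to arbitrary mass the small-mass
argument of \cite[\S5.6]{TVZ}. The use of Morawetz smallness to discard the higher power at the
$L^2_x$ level is from \cite[\S\S5.2, 5.5]{TVZ}. Lemma~\ref{lem:ec} is a weak form of the theorem
of \cite{TV}. It rests on the idea, due to Nakanishi \cite{N} and to \cite{TV}, of measuring
differences in a scale-invariant norm with few derivatives and a large time exponent; we use a
standard paraproduct splitting in place of the fractional chain rule. Lemma~\ref{lem:gronwall} is
a Gronwall inequality of the type used in \cite{FXC}. The interaction Morawetz inequality
originates in \cite{CKSTT0}; for higher dimensions and convex weights see \cite{TVZ,T,PV}.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:local} contains the local theory
and the two comparison lemmas. Theorem~\ref{thm:gwp} is proved in Section~\ref{sec:gwp} and
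Theorem~\ref{thm:scat} in Section~\ref{sec:scat}.

\section{Preliminaries}\label{sec:prelim}

All constants may depend on $n$, $p_i$, and $\lambda_i$. A constant written $C(\cdot)$ is
nondecreasing in the displayed parameters. We put $F_p(\zeta):=|\zeta|^p\zeta$ and
$$
r_0:=\tfrac{2(n+2)}n,\qquad r_1:=\tfrac{2(n+2)}{n-2},\qquad
\rho:=\tfrac{2n(n+2)}{n^2+4},\qquad \sigma:=\tfrac{n+2}2.
$$
Thus $V=L^{r_0}_{t,x}$ and $W=L^{r_1}_{t,x}$. We write $V':=L^{r_0'}_{t,x}$, and note that
\begin{equation}\label{exponents}
\frac1{r_0'}-\frac1{r_0}=\frac1\sigma=\frac{p_*}{r_0}=\frac{p^*}{r_1},\qquad
\frac1\rho=\frac1{r_1}+\frac1n.
\end{equation}

Call $(q,r)$ admissible if $q\ge2$ and $\frac2q+\frac nr=\frac n2$. On a time interval $I$, let
$\|u\|_{\dot S^0(I)}$ be the supremum of $\|u\|_{L^q_tL^r_x(I\times\R^n)}$ over admissible pairs.
Let $\|u\|_{\dot S^1}:=\|\nabla u\|_{\dot S^0}$ and
$\|u\|_{S^1}:=\|u\|_{\dot S^0}+\|u\|_{\dot S^1}$. The pairs $(r_0,r_0)$ and $(r_1,\rho)$ are
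admissible, so $\|u\|_V\le\|u\|_{\dot S^0}$ and, by Sobolev embedding,
$\|u\|_W\lesssim\|u\|_{\dot S^1}$. With
$\dot N^0:=L^1_tL^2_x+V'+L^2_tL_x^{2n/(n+2)}$, the Strichartz estimate \cite{KT} reads
$$
\|u\|_{\dot S^0(I)}\lesssim\|u(t_0)\|_2+\|iu_t+\Delta u\|_{\dot N^0(I)},\qquad t_0\in I.
$$
We also use the dispersive estimate
\begin{equation}\label{dispersive}
\|e^{it\Delta}\psi\|_{r_0}\lesssim|t|^{-1+\frac1\sigma}\|\psi\|_{r_0'}.
\end{equation}

For dyadic $N$, let $P_{\le N}$ be the usual Littlewood--Paley multiplier, with smooth radial
symbol equal to $1$ for $|\xi|\le N$ and to $0$ for $|\xi|\ge2N$. Let $P_{>N}:=1-P_{\le N}$ and
$P_N:=P_{\le N}-P_{\le N/2}$. Bernstein's inequalities state that
$\|P_N\psi\|_{\tilde r}\lesssim N^{\frac nr-\frac n{\tilde r}}\|P_N\psi\|_r$ for
$r\le\tilde r$, and that $\|P_N\psi\|_r\lesssim N^{-1}\|\nabla\psi\|_r$. These operators are used
only in the proof of Lemma~\ref{lem:ec}.

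By \eqref{exponents} and H\"older's inequality,
\begin{equation}\label{holder}
\bigl\||u|^{p_*}\psi\bigr\|_{V'}\le\|u\|_V^{p_*}\|\psi\|_V,\qquad
\bigl\||u|^{p^*}\psi\bigr\|_{V'}\le\|u\|_W^{p^*}\|\psi\|_V.
\end{equation}
To prove both theorems together, we measure the size of an interval in one of two ways:
\begin{equation}\label{tau}
\tau(I):=|I|,\qquad\text{or, provided $p_1\ge p_*$,}\qquad \tau(I):=\|u\|_{V(I)}^{p_*}.
\end{equation}
Every statement involving $\tau$ holds for both choices. In either case, an interval with
$\tau(I)\le L$ is the union of at most $C(L/\eta)$ intervals with $\tau\le\eta$.

\begin{lemma}\label{lem:nonlinear}
Let $p\in\{p_1,p_2\}$. The estimate
$$
\bigl\||u|^p\psi\bigr\|_{\dot N^0(I)}\le
\bigl(C_\delta\,\tau(I)+\delta\|u\|_{W(I)}^{p^*}\bigr)\|\psi\|_{\dot S^0(I)}
$$
holds with $\delta=1$. If $p<p^*$, it holds for every $\delta>0$.
\end{lemma}

\begin{proof}
For such $\delta$ we have $|u|^p\le C_\delta+\delta|u|^{p^*}$ and, if $p\ge p_*$, also
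$|u|^p\le C_\delta|u|^{p_*}+\delta|u|^{p^*}$. Now use \eqref{holder} and
$\|\psi\|_{L^1_tL^2_x}\le|I|\|\psi\|_{L^\infty_tL^2_x}$.
\end{proof}

\begin{lemma}[Gronwall]\label{lem:gronwall}
Let $I=[t_0,t_1]$ and $\frac1{\tilde q}=\frac1q+\frac1\sigma\le1$. Suppose that $\phi\in L^q(I)$,
that $\|g\|_{L^\sigma(I)}\le L$, and that
$$
\|\phi\|_{L^q(t_0,t)}\le\eps+\|g\phi\|_{L^{\tilde q}(t_0,t)}\qquad\text{for all }t\in I.
$$
Then $\|\phi\|_{L^q(I)}\le C(L)\eps$.
\end{lemma}

\begin{proof}
Cut $I$ at points $t_0=s_0<\dots<s_J=t_1$, with $J\le1+(2L)^\sigma$, so that $g$ has
$L^\sigma$-norm at most $\frac12$ on each piece. By H\"older's inequality the numbers
$y_j:=\|\phi\|_{L^q(t_0,s_j)}$ obey $y_{j+1}\le\eps+Ly_j+\frac12y_{j+1}$, and $y_0=0$.
\end{proof}

\section{Local theory}\label{sec:local}

The first statement is classical; see \cite{K,CW,C}, and \cite{O} for the conservation laws. We
recall the argument for existence and uniqueness, to make plain that a second power does not
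affect it.

\begin{proposition}[Local well-posedness]\label{prop:lwp}
The problem \eqref{nls} has a unique maximal solution. It lies in $S^1(I)$ for every compact
subinterval $I$ of its lifespan, and it conserves mass and energy. If the lifespan has a finite
right endpoint $T$, then $\|u\|_{S^1([0,T))}=\infty$, and similarly on the left.
\end{proposition}

\begin{proof}
The derivatives of $f$ are $O(1+|\zeta|^{p^*})$. Given a small $\eta>0$, take $I\ni0$ so short that
$\|e^{it\Delta}u_0\|_{V\cap W}+\|\nabla e^{it\Delta}u_0\|_V\le\eta$. The set
$\{u:\|u-e^{it\Delta}u_0\|_{S^1(I)}\le\eta\}$ is complete in the metric of $\dot S^0(I)$. On this
set, by \eqref{holder}, the Duhamel integral has $S^1$-norm
$O(|I|(\|u_0\|_{H^1_x}+\eta)+\eta^{1+p^*})$, and its Lipschitz constant in $\dot S^0$ is
$O(|I|+\eta^{p^*})$. For small $\eta$, and then small $|I|$, there is thus a fixed point. It lies in
$C_tH^1_x$ by the Strichartz estimate. If $T<\infty$ and $\|u\|_{S^1([0,T))}<\infty$, the same
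estimates show that $u(t)$ converges in $H^1_x$ as $t\uparrow T$, so $u$ extends.

If two solutions $u,\tilde u$ agree at a point of a compact interval $I$, put
$U:=|u|^{p^*}+|\tilde u|^{p^*}\in C_tL^{n/2}_x$. Then $u-\tilde u\in\dot S^0(I)$ by Sobolev embedding,
and the endpoint Strichartz estimate gives
$$
\|u-\tilde u\|_{\dot S^0(I)}\lesssim
\bigl((1+R)|I|+\|U1_{U>R}\|_{L^\infty_tL^{n/2}_x}\bigr)\|u-\tilde u\|_{\dot S^0(I)}.
$$
Taking $R$ large and then $I$ short yields local, and hence global, uniqueness.
\end{proof}

\begin{lemma}[Persistence of regularity]\label{lem:persist}
Let $u$ solve \eqref{nls} on $I=[t_0,t_1]$, with $\tau(I)+\|u\|_{W(I)}\le L$. Then
$\|u\|_{\dot S^k(I)}\le C(L)\|\nabla^ku(t_0)\|_2$ for $k=0,1$.
\end{lemma}

\begin{proof}
Divide $I$ into $C(L)$ intervals $I_j$ on which $\tau$ and $\|u\|_W$ are small. Since
$|\nabla^kf(u)|\lesssim(|u|^{p_1}+|u|^{p_2})|\nabla^ku|$, Strichartz and
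Lemma~\ref{lem:nonlinear} give
$\|u\|_{\dot S^k(I_j)}\le C\|\nabla^ku(\inf I_j)\|_2+\frac12\|u\|_{\dot S^k(I_j)}$.
Absorb the last term and iterate in $j$.
\end{proof}

We turn to the two comparison lemmas. In both, $I=[t_0,t_1]$.

\begin{lemma}[Mass-critical comparison]\label{lem:mc}
Let $v$ solve \eqref{mc} on $I$, and let $iu_t+\Delta u=\nu F_{p_*}(u)+e$ with $u(t_0)=v(t_0)$.
If $\|u\|_{V(I)},\|v\|_{V(I)}\le K$, then
$$
\|u-v\|_{V(I)}\le C(K)\|e\|_{\dot N^0(I)}.
$$
\end{lemma}

\begin{proof}
We have $|F_{p_*}(u)-F_{p_*}(v)|\lesssim(|u|+|v|)^{p_*}|u-v|$. By Strichartz and
\eqref{exponents}, Lemma~\ref{lem:gronwall} applies with $q=r_0$, $\tilde q=r_0'$,
$\phi(t)=\|u(t)-v(t)\|_{r_0}$, $g(t)=C(\|u(t)\|_{r_0}+\|v(t)\|_{r_0})^{p_*}$, and
$\eps=C\|e\|_{\dot N^0(I)}$.
\end{proof}

\begin{lemma}[Energy-critical comparison]\label{lem:ec}
Let $w$ solve \eqref{ec} on $I$, and let $iu_t+\Delta u=\mu F_{p^*}(u)+e$ with $u(t_0)=w(t_0)$.
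If $u,w\in C_t\dot H^1_x$ and $\|u\|_{\dot S^1(I)},\|w\|_{\dot S^1(I)}\le K$, then
$$
\|u-w\|_{W(I)}\le C(K)\|\nabla e\|_{\dot N^0(I)}^\theta,\qquad\theta:=\tfrac4{2n-1}.
$$
\end{lemma}

\begin{proof}
Put $z:=u-w$ and $F:=F_{p^*}$. We estimate $z$ in $L^q_tB$, where
$$
\|\psi\|_B:=\sup_NN^s\|P_N\psi\|_{r_0},\qquad s:=\tfrac5{2(n+2)},\qquad q:=4(n+2).
$$

\emph{Step 1: Embeddings.} We claim that
\begin{equation}\label{embed}
\|\psi\|_{L^q_tB}\lesssim\|\psi\|_{\dot S^1},\qquad
\|\psi\|_W\lesssim\|\psi\|_{L^q_tB}^\theta\|\nabla\psi\|_V^{1-\theta}.
\end{equation}
If $(q,r)$ is admissible, then $\frac nr-\frac n{r_0}=1-s$. So Bernstein gives
$\|\psi\|_B\lesssim\|\nabla\psi\|_r$, and the first estimate follows. Bernstein also gives
$$
\|P_N\psi\|_{r_1}\lesssim N^{\frac n{n+2}}\|P_N\psi\|_{r_0}\lesssim
\min\Bigl(N^{\frac{2n-5}{2(n+2)}}\|\psi\|_B,\ N^{-\frac2{n+2}}\|\nabla\psi\|_{r_0}\Bigr).
$$
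Summing the two geometric series, we obtain
$\|\psi\|_{r_1}\lesssim\|\psi\|_B^\theta\|\nabla\psi\|_{r_0}^{1-\theta}$. The second estimate now
follows from H\"older in time, since $\frac1{r_1}=\frac\theta q+\frac{1-\theta}{r_0}$.

\emph{Step 2: A Lipschitz bound at fixed time.} Let
$g(t):=(\|\nabla u(t)\|_\rho+\|\nabla w(t)\|_\rho)^{p^*}$, so that
$\|g\|_{L^\sigma(I)}\le(2K)^{p^*}$. We show that
\begin{equation}\label{lip}
N^s\|P_N(F(u)-F(w))\|_{r_0'}\lesssim g\,\|z\|_B.
\end{equation}
Write $F(u)-F(w)=m_1z+m_2\bar z$, where $m_1$ and $m_2$ are the averages of $\partial_\zeta F$ and
$\partial_{\bar\zeta}F$ over the segment from $w$ to $u$. The two terms are treated alike, so
consider $mz$ with $m=m_1$. Set
$$
\alpha:=\tfrac3{n+2},\qquad \tfrac1{r_2}:=\tfrac1\sigma+\tfrac\alpha n,\qquad
\tfrac1{r_3}:=\tfrac1{r_0}-\tfrac\alpha n.
$$
Then $s<\alpha<\min(1,p^*)$, $1<r_2,r_3<\infty$, and $\frac1{r_2}+\frac1{r_3}=\frac1{r_0'}$.
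The derivatives of $F$ are homogeneous of degree $p^*$ and smooth away from $0$. Hence their
values at $\zeta$ and $\zeta'$ differ by
$O(|\zeta-\zeta'|^\alpha(|\zeta|+|\zeta'|)^{p^*-\alpha})$. We also have
$$
\|\psi(\cdot+h)-\psi\|_\rho\le|h|\|\nabla\psi\|_\rho,\qquad
\|\psi\|_{r_1}\lesssim\|\nabla\psi\|_\rho,\qquad
\tfrac1{r_2}=\tfrac\alpha\rho+\tfrac{p^*-\alpha}{r_1}.
$$
So H\"older gives $\|m\|_\sigma\lesssim g$ and $\|m(\cdot+h)-m\|_{r_2}\lesssim|h|^\alpha g$.
Integrating the last bound against the kernel of $P_{\le N}$, we get
$\|P_{>N}m\|_{r_2}\lesssim N^{-\alpha}g$. As $0<s<\alpha$, summing dyadic pieces gives
$$
\|P_{>N}z\|_{r_0}\lesssim N^{-s}\|z\|_B,\qquad
\|P_{\le N}z\|_{r_3}\lesssim N^{\alpha-s}\|z\|_B.
$$
Finally, $P_N$ annihilates the product of $P_{\le N/8}m$ and $P_{\le N/8}z$. Therefore
$$
\|P_N(mz)\|_{r_0'}\lesssim\|m\|_\sigma\|P_{>N/8}z\|_{r_0}
+\|P_{>N/8}m\|_{r_2}\|P_{\le N/8}z\|_{r_3}\lesssim N^{-s}g\|z\|_B,
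$$
which proves \eqref{lip}.

\emph{Step 3: Gronwall.} Let $\phi(t):=\|z(t)\|_B$, which lies in $L^q(I)$ by \eqref{embed}. Let
$z_e(t):=\int_{t_0}^te^{i(t-t')\Delta}e(t')\,dt'$. Duhamel's formula, \eqref{dispersive}, and
\eqref{lip} give
$$
\phi(t)\le\|z_e(t)\|_B+C\int_{t_0}^t(t-t')^{-1+\frac1\sigma}g(t')\phi(t')\,dt'.
$$
By \eqref{embed} and Strichartz, $\|z_e\|_{L^q_tB}\lesssim\|\nabla e\|_{\dot N^0(I)}$. Since
$\frac1{\tilde q}:=\frac1q+\frac1\sigma<1$, the Hardy--Littlewood--Sobolev inequality yields
$$
\|\phi\|_{L^q(t_0,t)}\lesssim\|\nabla e\|_{\dot N^0(I)}+\|g\phi\|_{L^{\tilde q}(t_0,t)}
\qquad\text{for all }t\in I.
$$
Thus $\|z\|_{L^q_tB}\le C(K)\|\nabla e\|_{\dot N^0(I)}$ by Lemma~\ref{lem:gronwall}. The second
estimate in \eqref{embed} finishes the proof.
\end{proof}

\section{Global well-posedness}\label{sec:gwp}

Throughout this section $p_2<p_*$ or $\lambda_2>0$, and $u$ is the maximal solution of \eqref{nls}.

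\subsection{Control of the kinetic energy}
If $\lambda_2>0$, the potential energy density is at least $-C|u|^2$. If $p_2<p_*$, we use the
Gagliardo--Nirenberg inequality
$$
\|u\|_{p_i+2}^{p_i+2}\lesssim\|u\|_2^{p_i+2-\frac{np_i}2}\|\nabla u\|_2^{\frac{np_i}2},
$$
in which $\frac{np_i}2<2$. In both cases the conservation laws give
\begin{equation}\label{A}
\sup_t\|u(t)\|_{H^1_x}\le A:=C(\|u_0\|_{H^1_x}).
\end{equation}
From now on, $\Lambda_0=\Lambda_0(A)$ and $\Lambda_1=\Lambda_1(A)$.

\subsection{Strichartz bounds on intervals of bounded size}
The next proposition is step (a) of the introduction.

\begin{proposition}\label{prop:control}
Let $I=[t_0,t_1]$ lie in the lifespan of $u$, and suppose that $\tau(I)\le L$. Then
$$
\|u\|_{\dot S^k(I)}\le C(A,L)\|\nabla^ku(t_0)\|_2,\qquad k=0,1.
$$
\end{proposition}

\begin{proof}
It is enough to find $\eta=\eta(A)\in(0,1]$ such that, for all compact intervals $I$ in the lifespan,
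\begin{equation}\label{claim}
\tau(I)\le\eta\quad\Longrightarrow\quad\|u\|_{W(I)}\le\Lambda_1+1.
\end{equation}
Indeed, subdivision then bounds $\|u\|_{W(I)}$ whenever $\tau(I)\le L$, and
Lemma~\ref{lem:persist} applies.

Let $\mu:=\lambda_2$ if $p_2=p^*$, and $\mu:=0$ otherwise. Then $\mu\ge0$, and
$e:=f(u)-\mu F_{p^*}(u)$ contains only powers $p<p^*$. Suppose that \eqref{claim} fails on $I$.
After shortening $I$ we have $\|u\|_{W(I)}=\Lambda_1+1$, and so
$\|u\|_{\dot S^1(I)}\le C(A)$ by Lemma~\ref{lem:persist}. Lemma~\ref{lem:nonlinear} now gives
$$
\|\nabla e\|_{\dot N^0(I)}\le C(A)(C_\delta\eta+\delta)\qquad\text{for every }\delta>0.
$$
Let $w$ be the solution of \eqref{ec} that agrees with $u$ at time $\inf I$. By
Theorem~\ref{thm:ec} and Lemma~\ref{lem:ec},
$$
1\le\|u\|_{W(I)}-\|w\|_{W(I)}\le\|u-w\|_{W(I)}\le C(A)(C_\delta\eta+\delta)^\theta.
$$
This is false if we choose first $\delta$ and then $\eta$ small in terms of $A$.
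\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gwp}]
Take $\tau(I)=|I|$. Proposition~\ref{prop:control} and \eqref{A} give
$\|u\|_{S^1(I)}\le C(A,|I|)$ on every compact subinterval of the lifespan. By
Proposition~\ref{prop:lwp}, the lifespan is $\R$.
\end{proof}

\section{Scattering results}\label{sec:scat}

Now let $p_1\ge p_*$ and $\lambda_2>0$. Then $u$ is global and obeys \eqref{A}. We take
$\tau(I)=\|u\|_{V(I)}^{p_*}$. Our aim is the bound
\begin{equation}\label{goal}
\|u\|_{V(\R)}\le C(A),
\end{equation}
from which Theorem~\ref{thm:scat} is deduced in Subsection~\ref{sub:end}.

\subsection{An interaction Morawetz inequality}
Define
$$
Q(I):=\int_I\iint_{|x-y|\le1}|u(t,x)|^2|u(t,y)|^2\,dx\,dy\,dt.
$$

\begin{proposition}\label{prop:morawetz}
If $\lambda_1\ge0$, then $Q(\R)\le4A^4$.
\end{proposition}

\begin{proof}
Let $\mathcal J:=2\Im(\bar u\nabla u)$ and
$G:=\sum_i\frac{\lambda_ip_i}{p_i+2}|u|^{p_i+2}\ge0$. With summation over repeated indices, the
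local conservation laws are
\begin{equation}\label{laws}
\partial_t|u|^2=-\partial_k\mathcal J_k,\qquad
\partial_t\mathcal J_j=\partial_j\Delta|u|^2
-4\partial_k\Re(\partial_j\bar u\,\partial_ku)-2\partial_jG.
\end{equation}
They hold in the sense of distributions. To see this, mollify the equation in $x$ and compute.
The nonlinear terms that arise are
$2\Im(\bar u^\eps f^\eps)$ and $2\Re(\bar f^\eps\nabla u^\eps-\bar u^\eps\nabla f^\eps)$, where
$u^\eps$ and $f^\eps$ are the mollifications of $u$ and $f(u)$. On compact time intervals
$u,\nabla u\in V$ and, by \eqref{holder}, $f(u),\nabla f(u)\in V'$. So these terms converge in
$L^1_{t,x}$ to $0$ and $-2\nabla G$, respectively.

Take $a(x):=\jap x=(1+|x|^2)^{1/2}$. This weight is even and convex, $|\nabla a|\le1$, all its
higher derivatives are bounded, and
$$
-\Delta^2a=\frac{(n-1)(n-3)}{\jap x^3}+\frac{6(n-3)}{\jap x^5}+\frac{15}{\jap x^7}
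\ge1_{|x|\le1}.
$$
The functional
$$
\mathcal M(t):=\iint\nabla a(x-y)\cdot\mathcal J(t,x)\,|u(t,y)|^2\,dx\,dy
$$
satisfies $|\mathcal M|\le2A^4$. All the densities in \eqref{laws} belong to $C_tL^1_x$, so
$\mathcal M$ is $C^1$. Evaluating the derivatives of $a$ at $x-y$, and writing
$|\xi|_a^2:=a_{jk}\bar\xi_j\xi_k\ge0$, we find
\begin{align*}
\mathcal M'={}&\iint\bigl(-\Delta^2a\,|u(x)|^2+2\Delta a\,G(x)\bigr)|u(y)|^2\,dx\,dy\\
&+\iint\bigl(4|\nabla u(x)|_a^2|u(y)|^2-a_{jk}\mathcal J_j(x)\mathcal J_k(y)\bigr)\,dx\,dy.
\end{align*}
By Cauchy--Schwarz for the form $a_{jk}$,
$$
a_{jk}\mathcal J_j(x)\mathcal J_k(y)\le
2|\nabla u(x)|_a^2|u(y)|^2+2|\nabla u(y)|_a^2|u(x)|^2.
$$
The second integral is therefore nonnegative, by the symmetry $x\leftrightarrow y$. Also
$\Delta a\,G\ge0$. Integrating in time gives the result.
\end{proof}

\subsection{Global bounds in the defocusing case}
The next proposition is step (b) of the introduction.

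\begin{proposition}\label{prop:cost}
Let $\lambda_1\ge0$. There is $c_0=c_0(A)>0$ such that $Q(I)\ge c_0$ for every compact interval
$I$ with $\|u\|_{V(I)}=\Lambda_0+1$.
\end{proposition}

\begin{proof}
All spacetime norms in this proof are over $I\times\R^n$. Proposition~\ref{prop:control} gives
\begin{equation}\label{bounded}
\|u\|_V+\|\nabla u\|_V+\|u\|_W\le C(A).
\end{equation}
Let $\nu:=\lambda_1$ if $p_1=p_*$, and $\nu:=0$ otherwise. Then $e:=f(u)-\nu F_{p_*}(u)$ contains
only powers $p\in(p_*,p^*]$. For such a power, $\|F_p(u)\|_{V'}=\|u\|_{L^r_{t,x}}^{p+1}$, where
$$
r_0<r:=(p+1)r_0'\le\tfrac{n+2}{n+4}\,r_1<r_1.
$$
Let $v$ be the solution of \eqref{mc} that agrees with $u$ at time $\inf I$. By
Theorem~\ref{thm:mc} and Lemma~\ref{lem:mc}, we have $1\le\|u-v\|_V\le C(A)\|e\|_{V'}$. Hence, for
one of the (at most two) exponents $r$ above,
\begin{equation}\label{lower}
\|u\|_{L^r_{t,x}}\ge c(A)>0.
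\end{equation}

For $0<\ell\le\frac12$, let $u_\ell(t,x)$ be the average of $u(t)$ over the ball $B(x,\ell)$. Then
$|u_\ell(t,x)|^2\lesssim\ell^{-n}\int_{B(x,\ell)}|u(t)|^2$. Squaring and using Fubini, we get the
first of the estimates
$$
\|u_\ell\|_{L^4_{t,x}}^4\lesssim\ell^{-n}Q(I),\qquad \|u-u_\ell\|_V\le\ell\|\nabla u\|_V;
$$
the second follows from the fundamental theorem of calculus. By \eqref{bounded}, both $u_\ell$ and
$u-u_\ell$ are bounded by $C(A)$ in $V$ and in $W$. Interpolate $u-u_\ell$ between $V$ and $W$.
Interpolate $u_\ell$ between $L^4_{t,x}$ and $W$ if $r\ge4$, and between $L^4_{t,x}$ and $V$ if
$r<4$. Since $r_0<r<r_1$, this gives
$$
\|u\|_{L^r_{t,x}}\le C(A)\bigl(\ell^{\kappa}+(\ell^{-n}Q(I))^{\kappa'}\bigr)
$$
with $\kappa,\kappa'>0$ depending only on $n$ and $r$. Fix $\ell=\ell(A)$ so that the first term on
the right is at most $\frac12c(A)$. Then \eqref{lower} bounds $Q(I)$ from below.
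\end{proof}

If $\|u\|_{V(\R)}^{r_0}>J(\Lambda_0+1)^{r_0}$ for an integer $J$, there are $J$ nonoverlapping
compact intervals on each of which $\|u\|_V=\Lambda_0+1$. Propositions~\ref{prop:morawetz}
and~\ref{prop:cost} then give $Jc_0\le4A^4$. This proves \eqref{goal} in case (1).

\subsection{Global bounds for small mass}
In case (2) we may assume that $M(u_0)\le1$, so that $A$ in \eqref{A} can be taken to depend only
on $\|\nabla u_0\|_2$. If $\|u\|_{V(\R)}>1$, choose a compact interval $I$ with $\|u\|_{V(I)}=1$.
Proposition~\ref{prop:control} with $k=0$ and the conservation of mass give
$$
1\le\|u\|_{\dot S^0(I)}\le C(A,1)M(u_0)^{1/2}.
$$
This is false once $M(u_0)$ is small in terms of $\|\nabla u_0\|_2$. So in case (2) we have
$\|u\|_{V(\R)}\le1$.

\subsection{From spacetime bounds to scattering}\label{sub:end}
Applying Proposition~\ref{prop:control} on $[-T,T]$ and letting $T\to\infty$, we deduce from
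\eqref{goal} that $\|u\|_{S^1(\R)}\le C(A)$. By Strichartz and Lemma~\ref{lem:nonlinear},
$$
\|e^{-it_2\Delta}u(t_2)-e^{-it_1\Delta}u(t_1)\|_{H^1_x}\lesssim
\bigl(\|u\|_{V([t_1,t_2])}^{p_*}+\|u\|_{W([t_1,t_2])}^{p^*}\bigr)\|u\|_{S^1(\R)}.
$$
The right side tends to zero as $t_1,t_2\to+\infty$ and as $t_1,t_2\to-\infty$. Hence the limits
$u_\pm:=\lim_{t\to\pm\infty}e^{-it\Delta}u(t)$ exist in $H^1_x$. Because $e^{it\Delta}$ is unitary
on $H^1_x$, they have the required property, and no other functions do. This completes the proof
of Theorem~\ref{thm:scat}. \qed

\end{document}
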